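\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\bg}{\mathbf g}
\newcommand{\fg}{\mathfrak g}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\cR}{\mathcal R}
\newcommand{\ii}{\mathrm i}
\newcommand{\ep}{\epsilon}
\newcommand{\pa}{\partial}
\newcommand{\bRic}{\mathbf{Ric}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\title{Einstein--Maxwell fields which are $C^0$-close to flat\\ near infinity are inheriting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

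\begin{abstract}
We show that the Maxwell field of a stationary Einstein--Maxwell space-time is stationary as soon as the metric is uniformly close to the Minkowski metric on an end. No decay rate, no bound on derivatives and no condition on the Maxwell field are needed. The conclusion holds throughout the connected region in which the Killing vector is timelike, and can fail beyond it.
\end{abstract}

\tableofcontents

\section{Introduction}

A Killing vector $K$ of an Einstein--Maxwell space-time leaves the energy--momentum tensor invariant, but this tensor determines the Maxwell field $F$ only up to a duality rotation. What one obtains a priori is therefore
\begin{equation}\label{inh}
 \cL_KF=-aF^\star
\end{equation}
for some function $a$. The field is said to \emph{inherit} the symmetry when $\cL_KF=0$. Uniqueness theorems for stationary solutions usually take this for granted, although it can fail.

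Tod~\cite{Tod} asked whether it can fail for the time translation of an asymptotically flat solution. Chru\'sciel, Nguyen, Tod and Vasy~\cite[Theorems 4.1 and 5.1]{CNTV} showed that it cannot, in the following setting: the function $a$ is constant; the metric approaches the Minkowski metric $\eta$ at a rate $r^{-\delta}$, with the corresponding decay of sufficiently many derivatives; and $F$ is square integrable near infinity. To our knowledge this is the best result available. The case of non-constant $a$, which leads to null fields of Robinson--Trautman or Kundt type, is left open in~\cite[Section~3.2]{CNTV}; see also the heuristic discussion in~\cite[Appendix]{Tod}.

Here we dispense with all three hypotheses. We prove in Theorem~\ref{main} that there is a universal constant $\ep>0$ with the following property. If the Killing vector $K$ is complete, and if the space-time contains a region $\R\times\{|x|>R\}$ in which $K=\pa_t$ and
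\begin{equation}\label{close}
 |\bg_{\mu\nu}-\eta_{\mu\nu}|\le\ep ,
\end{equation}
then $\cL_KF=0$ on the component of $\{\bg(K,K)<0\}$ containing that region. In particular it suffices that $\bg_{\mu\nu}\to\eta_{\mu\nu}$ at infinity, however slowly.

The proofs in~\cite{CNTV} treat the Maxwell equations as a linear eigenvalue problem. For linear problems mere convergence of the coefficients does not rule out embedded eigenvalues, as the Wigner--von Neumann potential shows (see~\cite{KT}). Our argument relies instead on the gravitational field that the Maxwell field generates. Along the way we find that \eqref{close} improves itself to a polynomial fall-off. Results of this last kind are known in vacuum, by Kennefick and \'O~Murchadha~\cite{KO} and, under still weaker hypotheses, by Reiris~\cite{Reiris}.

The plan is the following. Section~\ref{s:ex} contains examples, including one which shows that the conclusion does not extend to the whole space-time. In Section~\ref{s:eq} we reduce the problem to constant $a$ and record the field equations. Section~\ref{s:main} contains the proof of the theorem.

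Like the analysis in~\cite{CNTV}, ours uses ellipticity and does not enter an ergoregion. Whether a globally regular black hole can carry a non-inheriting field confined to its ergoregion is not decided here.

\section{Non-inheriting solutions}\label{s:ex}

Early work on \eqref{inh} includes~\cite{MW,MV}, and a survey can be found in~\cite[Section~11.1]{Exact}. Some hypothesis at infinity is certainly needed. The plane waves
\[
 \bg=-2\,du\,(dv+b^2|z|^2du)+2\,dz\,d\bar z ,\qquad
 F=b\,e^{-\ii f(u)}du\wedge d\bar z+\text{c.c.},
\]
recalled in~\cite[Section~2]{CNTV}, solve the Einstein--Maxwell equations for every real function $f$. The Killing vector $\pa_u+\pa_v$ is complete and timelike everywhere, and $|a|=|f'(u)|$. Note that $f$ can be replaced by a linear function without changing the metric. Proposition~\ref{const} below shows that such a replacement is always possible.

The next example shows that an asymptotically flat end does not by itself control the region where $K$ is spacelike.

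\begin{proposition}
There is a smooth connected Einstein--Maxwell space-time with a complete Killing vector $K$ which contains the Schwarzschild exterior and its future horizon, with $K=\pa_t$ there, and on which $\cL_KF\not\equiv0$.
\end{proposition}

\begin{proof}
Let $W\not\equiv0$ be a divergence-free vector field on the round sphere $(S^2,d\Omega^2)$, with $|W|<1$, which vanishes near the closure of an open cap $D$. On $\R\times S^2$ consider the data
\[
 g=dt^2+d\Omega^2,\qquad k=\sqrt{1-|W|^2}\,(dt^2-d\Omega^2),\qquad E+\ii B=e^{\ii t}W .
\]
They satisfy the constraints, since $\dv E=\dv B=0$, $E\times B=0$, $\dv k=d\tr k$, and
\[
 R(g)+(\tr k)^2-|k|^2=2|W|^2=2(|E|^2+|B|^2).
\]
Translations in $t$, combined with duality rotations, preserve the data. By local existence and uniqueness for the Cauchy problem, the development exists on a slab $\{|\tau|<\delta\}$ in Gaussian coordinates, $K=\pa_t$ is Killing there, and $|a|=1$ where $F\neq0$.

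For $W=0$ these are the data induced on $\{r=1\}$ in the Schwarzschild space-time of mass one. So, for small $\delta$, the part of the slab above $D$ is Schwarzschild, with $\tau$ the proper time from $\{r=1\}$. Take the ingoing Eddington--Finkelstein extension. Remove from it the set $\{\tau\ge\delta\}$ and the part of $\{-2\delta\le\tau\le-\delta\}$ lying above $S^2\setminus D$, and put the new solution on $\{|\tau|<\delta\}$.
\end{proof}

\section{The equations}\label{s:eq}

All fields are smooth, and space-time is four-dimensional and oriented. In terms of the self-dual form $\cF=F+\ii F^\star$ the Einstein--Maxwell equations are
\[
 d\cF=0,\qquad \bRic_{\mu\nu}=\cF_{\mu\alpha}\bar\cF_\nu{}^{\alpha}.
\]
The right-hand side determines $\cF$ up to a phase. Hence the zero set of $\cF$ is invariant under the flow $\phi_t$ of $K$, and off this set $\cL_K\cF=\ii a\cF$ with $a$ smooth and real.

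\subsection{Reduction to a constant rate of rotation}

It is classical that a null field with twist-free rays can be given a non-constant duality rotation locally, see e.g.~\cite{Torre}. We need to make such a change globally, and across the zeros of $F$.

\begin{proposition}\label{const}
Let $K$ be complete, let $\cU$ be a component of $\{\bg(K,K)<0\}$, and suppose that $\cL_KF\not\equiv0$ on $\cU$. Then there is a smooth closed self-dual form $\cF'$ on $\cU$, with the same energy--momentum tensor as $\cF$, such that $\cL_K\cF'=\ii a'\cF'$ for a constant $a'\ne0$. It does not vanish on any non-empty open set.
\end{proposition}

\begin{proof}
Let $\Omega$ be a component of $\cU\cap\{\cF\ne0\}$ on which $a\not\equiv0$. We have $\bRic(K,K)>0$ on $\Omega$, so
\[
 \kappa:=\bRic(K,\cdot)/\bRic(K,K)
\]
is a smooth $K$-invariant one-form with $\kappa(K)=1$. The Maxwell equations give $da\wedge\cF=0$, and by self-duality also $\cF(\nabla a,\cdot)=0$. Where $da\ne0$ it follows that $\cF=da\wedge m$, with $da$ null and orthogonal to $m$, so that $\bRic$ is a multiple of $da\otimes da$. Thus
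\begin{equation}\label{da}
 da=(Ka)\,\kappa\qquad\text{on }\Omega .
\end{equation}

Fix $o\in\Omega$ and set $a_o(t)=a(\phi_t o)$. Let $c$ be a smooth path in $\Omega$ starting at $o$, and let $u(s)=\int_0^s\kappa(\dot c)$. By \eqref{da}, $a(\phi_{t-u(s)}c(s))$ does not depend on $s$. Therefore
\begin{equation}\label{transl}
 a(\phi_tc(s))=a_o(t+u(s)).
\end{equation}
If $a_o$ is constant then so is $a$, and we put $\cF'=\cF$ on $\Omega$.

Otherwise, by \eqref{transl}, every orbit in $\Omega$ contains a point where $Ka\ne0$. At such a point $\kappa\wedge\cF=0$. Moreover $d(Ka)=\cL_Kda=(KKa)\kappa$, so differentiating \eqref{da} gives $d\kappa=0$ there. Both properties are invariant under the flow, so they hold on all of $\Omega$. The periods of $a_o$ form a group $\Pi\mathbb Z$ with $\Pi\ge0$, and by \eqref{transl} this group contains the periods of $\kappa$. So $u=\int_o\kappa$ is defined modulo $\Pi$, and $a=a_o(u)$. Choose $a'\ne0$ with $\int_0^\Pi(a'-a_o)\in2\pi\mathbb Z$ and put
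\[
 \cF'=\exp\Big(\ii\int_0^u(a'-a_o(s))\,ds\Big)\cF .
\]
This form is single-valued and closed on $\Omega$, and $\cL_K\cF'=\ii a'\cF'$.

In both cases extend $\cF'$ by zero to $\cU$. Let $\chi$ be a smooth function equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$, and let $|\cdot|$ be a $K$-invariant Riemannian norm. The form $\chi(|\cF|/\delta)\cF'$ is smooth. Its exterior derivative is locally bounded, uniformly in $\delta$, and vanishes outside $\{0<|\cF|<2\delta\}$. Letting $\delta\to0$ shows that $\cF'$ is weakly closed, hence also co-closed, and so it solves a wave equation.

In local coordinates with $K=\pa_t$ we have $\cF'=e^{\ii a't}v(x)$. Since $K$ is timelike, $v$ solves an elliptic system with scalar principal part $\bg^{ij}\pa_i\pa_j$. So $\cF'$ is smooth and, by Aronszajn's unique continuation theorem~\cite{Aron}, it cannot vanish on an open subset of $\cU$. Thus $\Omega$ is dense, and the two energy--momentum tensors agree on $\cU$.
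\end{proof}

\subsection{The reduced equations}

From now on $a$ is constant. Write
\[
 \bg=-e^{2U}(dt+\theta)^2+e^{-2U}\gamma,\qquad \omega=e^{4U}*_\gamma d\theta,\qquad \cF(K,\cdot)=e^{\ii at}\zeta ,
\]
where $U,\theta,\gamma,\omega,\zeta$ are fields on the space of orbits. The standard stationary reduction of the Einstein equations (see~\cite[Chapter~18]{Exact}) involves only the energy--momentum tensor, and reads
\begin{align}
 \Delta_\gamma U&=e^{-2U}|\zeta|_\gamma^2-\tfrac12e^{-4U}|\omega|_\gamma^2,\label{eU}\\
 \Ric(\gamma)&=2\,dU\otimes dU+\tfrac12e^{-4U}\omega\otimes\omega-2e^{-2U}\re(\zeta\otimes\bar\zeta),\label{eRic}\\
 d\omega&=\pm2\ii\,\zeta\wedge\bar\zeta,\qquad \dv_\gamma(e^{-4U}\omega)=0 .\label{eom}
\end{align}
Our sign convention is $\Delta=\sum\pa_i^2$. On $K$-invariant functions, $\Box=e^{2U}\Delta_\gamma$.

By self-duality, $\cF=e^{\ii at}(dt\wedge\zeta+\mathcal M\zeta)$. Here $\mathcal M$ maps spatial one-forms to spatial two-forms, depends smoothly on the $\bg_{\mu\nu}$, and equals $\pm\ii*$ when $\bg=\eta$. The Maxwell equations become
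\begin{equation}\label{eMax}
 d\zeta=\ii a\,\mathcal M\zeta,\qquad d(\mathcal M\zeta)=0 .
\end{equation}

Given coordinates with $K=\pa_0$, set
\[
 h^{\mu\nu}=\bg^{\mu\nu}-\eta^{\mu\nu},\qquad \rho=|\zeta|^2+|\pa h|^2 .
\]
We call them \emph{wave coordinates} if $\Box x^\mu=0$. The $x^i$ are then $\gamma$-harmonic, and Bochner's formula gives
\begin{equation}\label{Boch}
 \tfrac12\Box\bg^{\mu\nu}=\langle\nabla^2x^\mu,\nabla^2x^\nu\rangle_{\bg}+\bRic^{\mu\nu},\qquad
 \tfrac12\Delta_\gamma\gamma^{ij}=\langle\nabla^2x^i,\nabla^2x^j\rangle_\gamma+\Ric^{ij}.
\end{equation}
Below, $C$ and $c$ denote positive universal constants. When $h$ is small, $U,\theta,\gamma$ are smooth functions of $h$. In wave coordinates we therefore have, for every constant $\bar h$,
\begin{equation}\label{basic}
 |\Delta_\gamma h|\le C\rho,\qquad \Delta_\gamma|h-\bar h|^2\ge c|\pa h|^2-C|h-\bar h|\rho ,
\end{equation}
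while $\Delta_\gamma U\ge c|\zeta|^2-C|\pa h|^2$ by \eqref{eU}. Choosing $C_1$ large, then $C_2$ large, then $\ep_1$ small, we obtain
\begin{equation}\label{Psi}
 \Psi:=C_1U+C_2|h|^2\quad\text{satisfies}\quad\Delta_\gamma\Psi\ge\rho+|\Delta_\gamma h|\quad\text{wherever }|h|\le\ep_1 .
\end{equation}
This use of $|h|^2$ is borrowed from the regularity theory of systems with quadratic growth, cf.~\cite{HW}.

\section{Inheritance on an end}\label{s:main}

\begin{theorem}\label{main}
There exists $\ep>0$ such that the following holds. Let $(M,\bg,F)$ be a smooth solution of the Einstein--Maxwell equations with a complete Killing vector $K$. Suppose that $M$ contains an open set $\R\times\{x\in\R^3:|x|>R\}$ on which $K=\pa_t$ and \eqref{close} holds. Then $\cL_KF=0$ on the component $\cU$ of $\{\bg(K,K)<0\}$ containing this set.
\end{theorem}

By Proposition~\ref{const} it suffices to show that, if $a$ is a non-zero constant, then $\cF$ vanishes near infinity.

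We write $r=|x|$. The number $\ep$ will be decreased finitely many times. Constants denoted by $C_*$ may depend on the solution, but not on any running point or parameter. We freely rescale $(t,x)$ by a constant factor, adjusting $\bg$ and $F$ so that $h$ and the field equations are preserved. This only changes the size of $a$.

\subsection{Sketch of the proof}

Let $m_n$ be the integral of $\rho$ over the shell $r\sim2^n$, divided by $2^n$. A wave which reaches infinity has $m_n$ roughly constant, and creates a potential growing like $\log r$. Accordingly, we first construct wave coordinates in which $h$ is still small, and deduce from \eqref{Psi} that $\sum m_n<\infty$.

We then use a virial identity. In flat space such identities exclude decaying solutions of $\operatorname{curl}\zeta=a\zeta$, see~\cite[Section~1]{Tod} and~\cite{Nad,CC}. In curved space the identity acquires gravitational error terms. A bound $O(\ep m_n)$ for the errors is easy, but it is compatible with a slow decay of $m_n$. We need $O(m_n^2)$, up to terms that can be absorbed. This does not follow from the size of $\rho$ alone, since the energy might concentrate on thin filaments.

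The key point, Proposition~\ref{local}, is that the errors only involve radial derivatives and radial components, and that these are controlled by a norm which is monotone on positive densities. It yields $m_n=O(2^{-7n/4})$, and then pointwise decay of $\pa h$. A Carleman estimate finishes the proof.

\subsection{Preliminaries about wave coordinates}

After rescaling, the end contains $\{r\ge1/2\}$. Using a cut-off, extend $\bg$ from $\{r\ge1\}$ to a smooth stationary metric on $\R\times\R^3$ satisfying \eqref{close}.

We consider quadruples $y=(y^\mu)$ with $\Box y^\mu=0$ and $Ky^\mu=\delta^\mu_0$. The Jacobian matrix $Dy$ depends only on $x$, and its first column is $(1,0,0,0)^T$. Let $\mathcal A$ be the group of invertible matrices with this first column. The following lemma is an elementary version of the transformation theorems of~\cite{CJN,CMT}. It does not use the Einstein equations.

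\begin{lemma}\label{transf}
There is a quadruple $y$ such that $Dy$ is everywhere invertible and such that, for every ball $B\subset\R^3$, some $A_B\in\mathcal A$ satisfies
\begin{equation}\label{bmo}
 \fint_B|A_BDy-I|^2\le C\ep^2 .
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $y$ is defined over a ball $B$ and that $\fint_B|Dy-I|^2\le\delta^2$, with $\delta$ small. Then $w=y-(t,x)$ solves $\Delta w=\dv J$ with $|J|\le C\ep|Dy|$. Compare $w$ with the Euclidean harmonic function having the same boundary values. For every ball $B'\subset\frac34B$ whose radius is $\lambda$ times that of $B$, we obtain $A\in\mathcal A$ with $|A-I|\le C\delta$ and
\[
 \Big(\fint_{B'}|A^{-1}Dy-I|^2\Big)^{1/2}\le C\lambda\delta+C\lambda^{-3/2}\ep .
\]
Fix $\lambda$ small, and then $\delta=C_0\ep$ with $C_0$ large, so that the right-hand side is at most $\delta$. The estimate can now be iterated.

Solve the Dirichlet problem $\Box y=0$ over $B(0,\lambda^{-n})$ with boundary values $(t,x)$. The energy estimate starts the iteration. We get \eqref{bmo} for all balls of radius at most $\lambda^{1-n}$ centred in $B(0,\lambda^{-n}/2)$, and the matrices of consecutive balls in the iteration differ by a factor $I+O(\ep)$. Normalise $y$ so that $A_{B(0,1)}=I$ and $y(0)=0$. The solutions are then locally bounded, uniformly in $n$. By elliptic regularity a subsequence converges smoothly to a global $y$ satisfying \eqref{bmo}.

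Let $e\ne0$ be a row vector and let $p\in\R^3$. For $B=B(p,\lambda^k)$ the mean size of $eDy$ on $B$ is at least $\frac12|eA_B^{-1}|\ge C_*^{-1}(1-C\ep)^k|e|$, where $C_*$ may depend on $p$. If $eDy(p)=0$, this mean size would be $O(\lambda^k)$, a contradiction.
\end{proof}

\begin{proposition}\label{coords}
Near infinity there are wave coordinates, defined on the product of $\R$ with the exterior of a ball, in which $|h|\le C\ep$.
\end{proposition}

\begin{proof}
For $A\in\mathcal A$ let $h_A$ denote $h$ computed in the local coordinates $Ay$. We regard it as a function of the original variable $x$. If $|h_A(p)|,|h_{A'}(p)|\le\ep_1$, then $A'A^{-1}$ lies within $C(|h_A(p)|+|h_{A'}(p)|)$ of an orthogonal transformation of the space variables. Hence, everywhere,
\begin{equation}\label{chain}
 |h_{A'}|\le C\big(|h_A|+|h_A(p)|+|h_{A'}(p)|\big).
\end{equation}
Call a set \emph{$N$-flat} if $|h_A|\le N$ on it for some $A$.

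By \eqref{Psi}, the functions $\Psi\pm h_A^{\mu\nu}$ are $\gamma$-subharmonic wherever $r>1$ and $|h_A|\le\ep_1$. The function $U$ does not depend on the coordinates, and $|U|\le C\ep$. Thus $\Psi\ge-C\ep$, and an upper bound $N$ for all the $\Psi\pm h_A^{\mu\nu}$ implies $|h_A|\le C(N+\ep)$.

\emph{Step 1: dyadic shells.} Let $R\ge2$, and for $p$ in $\{R/2<r<4R\}$ let $d(p)$ be the distance to the boundary of this set. We claim that, with a universal $C_3$, all the balls $B(p,\lambda d(p))$ are $C_3\ep$-flat for $\lambda=2^{-k}\le1/4$. For very small $\lambda$ this follows by continuity, taking $A=Dy(p)^{-1}$.

Assume the claim for some $\lambda\le1/8$, and let $B=B(p,4\lambda d(p))$. This ball is covered by a bounded number of $C_3\ep$-flat balls, and $\fint_B|h_{A_B}|\le C\ep$ by \eqref{bmo}. So \eqref{chain} gives $|h_{A_B}|\le CC_3\ep\le\ep_1$ on $B$. The De~Giorgi--Moser estimate for subsolutions now gives
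\[
 \sup_{\frac12B}\,(\Psi\pm h_{A_B}^{\mu\nu})\le C\fint_B|h_{A_B}|\le C\ep ,
\]
with $C$ independent of $C_3$. This proves the claim for $2\lambda$ if $C_3$ was chosen large enough. By \eqref{chain}, every shell $\{R\le r\le2R\}$ is $C\ep$-flat.

\emph{Step 2: the whole end.} Put $\Sigma_R=\{2\le r\le R\}$. By Step~1, $\Sigma_\Lambda$ is $C_\Lambda\ep$-flat for each fixed $\Lambda$. Suppose that $\Sigma_R$ is $C_4\ep$-flat for some $R\ge\Lambda$. Choose $A$ with $|h_A|\le C\ep$ on $\{R\le r\le2R\}$, and let $N=\sup_{\Sigma_{2R}}|h_A|$. By \eqref{chain}, $N\le CC_4\ep\le\ep_1$.

The Green function of $\Delta_\gamma$ with pole at the origin is comparable to $1/r$~\cite{LSW}. The maximum principle on $\Sigma_{2R}$ therefore gives
\[
 |h_A|\le C\ep+CN/r .
\]
Use this for $r\ge\Lambda$, and use \eqref{chain}, with $|p|=\Lambda$, on $\Sigma_\Lambda$. We get $N\le CC_\Lambda\ep+CN/\Lambda$. For a large universal $\Lambda$ this means $N\le C_4\ep$, with $C_4\ge C_\Lambda$ universal. By induction every $\Sigma_R$ is $C_4\ep$-flat.

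The corresponding matrices stay in a compact subset of $\mathcal A$. So a single $A$ satisfies $|h_A|\le C_4\ep$ on $\{r\ge2\}$. The spatial part of $Ay$ is then a local diffeomorphism of $\R^3$ whose differential has uniformly bounded inverse. By Hadamard's theorem it is a diffeomorphism.
\end{proof}

From now on $(t,x)$ are these coordinates, scaled so that they cover $\{r\ge1\}$. Put
\[
 \fg^{ij}=\sqrt{\det\gamma}\,\gamma^{ij},\qquad L=\sqrt{\det\gamma}\,\Delta_\gamma .
\]
Then $\pa_i\fg^{ij}=0$, so that
\[
 Lf=\pa_i(\fg^{ij}\pa_jf)=\fg^{ij}\pa_i\pa_jf=\pa_i\pa_j(\fg^{ij}f).
\]
We shall use the three-dimensional Landau--Lifshitz complex~\cite[\S96]{LL},
\[
 \Theta^{ij}=\pa_k\pa_l(\fg^{ij}\fg^{kl}-\fg^{ik}\fg^{jl})=L\fg^{ij}-\pa_l\fg^{ik}\pa_k\fg^{jl}.
\]
It is symmetric, it transforms as a tensor density under linear changes of coordinates, and $\pa_j\Theta^{ij}=0$ identically. By \eqref{Boch} and \eqref{eRic},
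\begin{equation}\label{Theta}
 \Theta^{ij}=2|\zeta|^2\delta^{ij}-4\re(\zeta_i\bar\zeta_j)+O(\ep|\zeta|^2+|\pa h|^2).
\end{equation}
Here and below norms and traces are Euclidean unless stated otherwise.

\subsection{Preliminaries about potentials}

Set $b=9/10$.

\begin{lemma}\label{pot}
After a further rescaling we have
\begin{equation}\label{Kato}
 \sup_{p\in\R^3}\int_{r>1}\frac{\rho\,dx}{|x-p|}\le C\ep,\qquad
 \int_{r>1}\rho\,|v|^2\le C\ep\int_{\R^3}|\pa v|^2\quad\text{for }v\in H^1(\R^3).
\end{equation}
Moreover, for every ball $B(p,\ell)\subset\{r>2\}$ with $\ell\ge1$,
\begin{equation}\label{grad}
 \ell^{-3/2}\|\pa h\|_{L^{6/5}(B(p,\ell))}\le C\int_{r>1}\frac{\ell^b\rho\,dx}{(\ell+|x-p|)^{1+b}}+\frac{C_*\ell^b}{|p|^{1+b}} .
\end{equation}
\end{lemma}

\begin{proof}
Extend $\fg$ to $\R^3$ with $|\fg^{ij}-\delta^{ij}|\le C\ep$. Let $G$ be the Green function of $-\pa_i\fg^{ij}\pa_j$, which is comparable to $|x-p|^{-1}$~\cite{LSW}. Let $\chi$ vanish for $r\le1$ and equal one for $r\ge2$.

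By \eqref{Psi}, $L(\chi\Psi)\ge c\rho1_{r>2}-f_0$ with $f_0\ge0$ bounded and compactly supported. If $0\le f\le c\rho1_{r>2}$ has compact support, then $\chi\Psi+G(f-f_0)$ is a subsolution. Since $|\Psi|\le C\ep$, the maximum principle gives $Gf\le C\ep+Gf_0$. Hence
\[
 \int_{r>2}\frac{\rho\,dx}{|x-p|}\le C\ep+\frac{C_*}{1+|p|}.
\]
This is at most $C\ep$ for large $p$. For the remaining $p$ we discard a large ball, using $\int\rho/r<\infty$. Rescaling gives the first part of \eqref{Kato}. The second part follows from Schur's test applied to $\sqrt\rho\,(-\Delta)^{-1}\sqrt\rho$.

Define $G$ and $\chi$ anew at the new scale. By Liouville's theorem, $\chi h+G(L(\chi h))$ is constant. In view of \eqref{basic}, it suffices for \eqref{grad} to check that
\[
 \ell^{-3/2}\|\pa G(\cdot,x')\|_{L^{6/5}(B(p,\ell))}\le C\ell^b(\ell+|x'-p|)^{-1-b}.
\]
For $|x'-p|\le4\ell$ this follows from Caccioppoli's inequality on dyadic shells around $x'$. For $|x'-p|>4\ell$ it follows from Caccioppoli's inequality and the interior $C^{0,b}$ estimate, which holds for divergence-form equations with coefficients sufficiently close to $\delta^{ij}$~\cite{Meyers}.
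\end{proof}

Let $X=x^i\pa_i$, and define the radial density
\[
 \sigma=|Xh|^2+\omega(X)^2+|\zeta(X)|^2\le Cr^2\rho .
\]
With $S_n=\{2^{n-1}\le r\le2^{n+1}\}$, put
\[
 m_n=2^{-n}\int_{S_n}\rho,\qquad s_n=2^{-3n}\int_{S_n}\sigma\qquad(n\ge1).
\]
For $n\ge5$ let $\hat m_n$ and $\hat s_n$ be the same expressions with $S_n$ replaced by $\hat S_n=\{2^{n-3}<r<2^{n+3}\}$, and let
\[
 E_n=\hat m_n+2^{-3n/2}\|\pa h\|_{L^{6/5}(\hat S_n)} .
\]
All these quantities are scale invariant. Lemma~\ref{pot} gives
\begin{equation}\label{En}
 s_n\le Cm_n,\qquad\sum_nm_n\le C\ep,\qquad E_n\le C\sum_k2^{-b|n-k|}m_k+C_*2^{-n}.
\end{equation}

\subsection{Radial derivatives}

Let $A_n$ be the inverse square root of the mean of $(\gamma^{ij})$ over $S_n$. Then $A_n=I+O(\ep)$. By the Sobolev--Poincar\'e inequality,
\begin{equation}\label{An}
 |A_{n+1}-A_n|\le CE_n .
\end{equation}
We call $(2^{-n}t,2^{-n}A_nx)$, with the metric rescaled accordingly, the \emph{$n$-th normalised coordinates}. They are wave coordinates with $|h|\le C\ep$, and $X$ has the same form in them. The densities $\rho$ and $\sigma$ change, apart from scaling, by bounded factors, so \eqref{Kato} persists.

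In this subsection we work in these coordinates, still denoted by $x$, and drop the index $n$. On $\{1/7<r<7\}$ the matrix $q^{ij}=\gamma^{ij}-\delta^{ij}$ satisfies $\|q\|_{L^2}\le CE$. Likewise $\|h-\bar h\|_{L^2}\le CE$, where $\bar h$ is the mean of $h$. Put
\[
 \cR^2=\ep\hat s+E^2,\qquad S=\{1/3<r<3\}.
\]

\begin{proposition}\label{local}
We have
\begin{align}
 \int_S|\pa h|^2&\le C(\ep\hat m+E^2),\label{locA}\\
 \int_S\big(|Xh|^2+\omega(X)^2\big)&\le C\cR^2,\label{locB}
\end{align}
and, for every $\psi\in C^2_c(S)$,
\begin{equation}\label{locC}
 \Big|\int\psi\,\big(r^2\tr\Theta-\Theta^{ij}x_ix_j-4|\zeta(X)|^2\big)\Big|\le C\|\psi\|_{C^2}\cR^2 .
\end{equation}
\end{proposition}

The proof uses the following norm on compactly supported smooth real functions:
\[
 N(f):=\|\Delta^{-1}\dv(xf)\|_{L^2(\R^3)} .
\]
The positivity behind the next lemma is akin to that in interaction Morawetz inequalities~\cite{CKSTT}.

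\begin{lemma}\label{mono}
If $|f_1|\le f_2$, then $N(f_1)\le N(f_2)$. Moreover, for $f$ supported in $\{r\le4\}$,
\[
 \big|N(f)-\|\dv(xf)\|_{H^{-2}}\big|\le C\|f\|_{L^1},
\]
where $\|\cdot\|_{H^{-2}}=\|(1-\Delta)^{-1}\cdot\|_{L^2}$.
\end{lemma}

\begin{proof}
The Fourier multiplier $k_ik_j/|k|^4$ has kernel $\pa_i\pa_j|x|/8\pi$. The vectors $x$ and $x'$ have the same component orthogonal to $x-x'$, of length $|x\times x'|/|x-x'|$. Hence
\[
 N(f)^2=\frac1{8\pi}\iint f(x)f(x')\frac{|x\times x'|^2}{|x-x'|^3}\,dx\,dx' .
\]
The kernel is non-negative, which gives the first claim. The second holds because $|k|\big(|k|^{-2}-(1+|k|^2)^{-1}\big)$ belongs to $L^2(\R^3)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{local}]
Fix non-negative cut-offs $\chi_1$ and $\chi$. The first is supported in $\{1/6<r<6\}$ and equals one on $\{1/5<r<5\}$. The second is supported in $\{1/4<r<4\}$ and equals one on $S$. Inequality \eqref{locA} follows from \eqref{basic}, because
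\[
 \int\chi\,L|h-\bar h|^2=\int|h-\bar h|^2L\chi\le CE^2 .
\]

\emph{Step 1: radial components of $\gamma$.} Let
\[
 \xi^j=x_iq^{ij},\qquad Y=x_i\nabla x^i=X+\xi,\qquad H=x_i\nabla^2x^i ,
\]
where $\nabla$ is the connection of $\gamma$. We have
\[
 2\nabla^2x^i(\nabla x^j,\nabla x^k)=\nabla x^j(\gamma^{ik})+\nabla x^k(\gamma^{ij})-\nabla x^i(\gamma^{jk}),
\]
and $x_i\pa_l\gamma^{ij}=\pa_l\xi^j-q^{lj}$. Therefore
\begin{equation}\label{H}
 |H|\le C\big(|\pa\xi|+|q|+|Xh|+|\xi|\sqrt\rho\,\big).
\end{equation}
By \eqref{eRic}, $|\Ric(Y,\cdot)|\le C\sqrt\rho\,(\sqrt\sigma+|\xi|\sqrt\rho)$. Thus \eqref{Boch} gives
\[
 L\xi^j=x_iL\gamma^{ij}+2\pa_k(\fg^{ik}q^{ij}),\qquad
 |x_iL\gamma^{ij}|\le C\sqrt\rho\,\big(|\pa\xi|+|q|+\sqrt\sigma+|\xi|\sqrt\rho\,\big).
\]
Put $I_1=\|\chi_1\pa\xi\|_{L^2}$ and $I_2=\|\chi_1\xi\sqrt\rho\|_{L^2}$. Testing the equation against $\chi_1^2\xi$, and using \eqref{Kato}, we find
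\[
 I_1^2\le CI_2(I_1+E+\sqrt{\hat s}+I_2)+CE(I_1+E),\qquad I_2^2\le C\ep(I_1^2+E^2).
\]
It follows that
\begin{equation}\label{I12}
 I_1\le C\cR,\qquad I_2\le C\sqrt\ep\,\cR .
\end{equation}

\emph{Step 2: a subharmonic function with small radial derivative.} By \eqref{Boch} and \eqref{eRic},
\[
 \Delta_\gamma\log\sqrt{\det\gamma}=-R(\gamma)+O(|\pa h|^2)=2e^{-2U}|\zeta|_\gamma^2+O(|\pa h|^2).
\]
So, by \eqref{basic}, the function $\Phi=\log\sqrt{\det\gamma}+C_5|h|^2$ satisfies
\begin{equation}\label{LPhi}
 \rho\le L\Phi\le C\rho
\end{equation}
for a suitable $C_5$. The gauge condition $\pa_j\fg^{ij}=0$ gives
\[
 Y(\log\sqrt{\det\gamma})=-x_i\pa_j\gamma^{ij}=-\pa_j\xi^j+\tr q .
\]
Hence $|X\Phi|\le C(|\pa\xi|+|q|+|\xi|\sqrt\rho+\ep\sqrt\sigma)$, and \eqref{I12} yields
\begin{equation}\label{XPhi}
 \|\chi X\Phi\|_{L^2}\le C\cR .
\end{equation}

\emph{Step 3: all radial derivatives.} Let $\alpha$ be one of the one-forms $d\Phi$, $dh^{\mu\nu}$, $\omega$. Put $u=\alpha(X)$ and $f_\alpha=\pa_i(\fg^{ij}\alpha_j)$. By \eqref{basic} and \eqref{eom},
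\[
 |\alpha|\le C|\pa h|,\qquad|u|\le C\sqrt\sigma,\qquad|f_\alpha|\le C\rho,\qquad|d\alpha(X,\cdot)|\le C\sqrt{\rho\sigma}.
\]
We claim that
\begin{equation}\label{equiv}
 \big|\,\|\chi u\|_{L^2}-N(\chi f_\alpha)\big|\le C\cR .
\end{equation}
Indeed, from $\pa_ju=\alpha_j+X\alpha_j-d\alpha(X,\pa_j)$ we get
\[
 Lu=\dv(xf_\alpha)-f_\alpha-\dv J,\qquad J^i=(X\fg^{ij})\alpha_j+\fg^{ij}d\alpha(X,\pa_j),
\]
and $|J|\le C\sqrt{\rho\sigma}$. Since $L(\chi u)=\chi Lu+2\pa_i(\fg^{ij}u\,\pa_j\chi)-uL\chi$, this implies
\[
 (\Delta-1)(\chi u)-\dv(x\chi f_\alpha)=-\pa_i\pa_j\big((\fg^{ij}-\delta^{ij})\chi u\big)-\dv(\chi J)+\dv J'+f',
\]
with $\|J'\|_{L^{6/5}}+\|f'\|_{L^1}\le CE$.

We estimate the right-hand side in $H^{-2}$. The first term contributes at most $C\ep\sqrt{\hat s}$. The second contributes at most $C\sqrt{\ep\hat s}$, because $\int\chi|J||v|\le C\sqrt{\ep\hat s}\,\|\pa v\|_{L^2}$ by \eqref{Kato}. The last two contribute at most $CE$, because $L^{6/5}\subset H^{-1}$ and $L^1\subset H^{-2}$. Now \eqref{equiv} follows from the second part of Lemma~\ref{mono}.

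For $\alpha=d\Phi$, \eqref{equiv} and \eqref{XPhi} give $N(\chi L\Phi)\le C\cR$. For every other $\alpha$ we have $|f_\alpha|\le CL\Phi$ by \eqref{LPhi}, so $N(\chi f_\alpha)\le C\cR$ by the first part of Lemma~\ref{mono}. Using \eqref{equiv} once more proves \eqref{locB}.

\emph{Step 4: the tangential stress.} By \eqref{Boch},
\[
 x_ix_jL\gamma^{ij}=2\sqrt{\det\gamma}\,\big(|H|_\gamma^2+\Ric(Y,Y)\big).
\]
Inserting \eqref{eRic}, we obtain
\[
 \big|x_ix_jL\gamma^{ij}+4|\zeta(X)|^2\big|\le C\big(|H|^2+|Xh|^2+\omega(X)^2+|\xi|^2\rho+|\xi|\sqrt{\rho\sigma}+\ep\sigma\big).
\]
By \eqref{H}, \eqref{I12} and \eqref{locB}, the integral of the right-hand side over $S$ is at most $C\cR^2$.

On the other hand $\fg^{ij}-\delta^{ij}=q^{ij}-\frac12(\tr q)\delta^{ij}+O(|q|^2)$, and $\pa_j\fg^{ij}=0$. So, up to second derivatives of terms of size $O(|q|^2)$,
\[
 L\gamma^{ij}=\Delta q^{ij},\qquad\Theta^{ij}=\Delta\big(q^{ij}-\tfrac12(\tr q)\delta^{ij}\big).
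\]
These linear terms cancel in $r^2\tr\Theta-\Theta^{ij}x_ix_j+x_ix_jL\gamma^{ij}$. The integral of this expression against $\psi$ is therefore $O(\|\psi\|_{C^2}E^2)$, which proves \eqref{locC}.
\end{proof}

\subsection{Polynomial decay}

We return to the coordinates of Lemma~\ref{pot}, and set $\beta=7/4$.

\begin{proposition}\label{decay}
We have $m_n\le C_*2^{-\beta n}$. In particular $\int_{r>1}\rho<\infty$ and $E_n\le C_*2^{-bn}$.
\end{proposition}

\begin{proof}
For an integer $l\ge1$ define
\[
 \lambda(r)=(r^{-\beta}+2^{-\beta l})^{-1},\qquad\vartheta(r)=\frac{r\lambda'}{\lambda}=\frac{\beta}{1+(2^{-l}r)^\beta},
\]
and let $\lambda_n,\vartheta_n$ be the values at $r=2^n$. Both sequences change by bounded factors from $n$ to $n+1$. All constants below are independent of $l$.

Take a smooth dyadic partition of unity $\psi_n\ge0$ with $\psi_n$ supported in $S_n$. With $r_n=|A_nx|$, set
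\[
 Z=\sum_{n\ge5}\psi_n\,\lambda(r_n)\,dr_n .
\]
This one-form is bounded, and $\int|\Theta|/r<\infty$. A cut-off at infinity thus gives $\int\Theta^{ij}\pa_iZ_j=0$.

Consider first the terms in which the derivative falls on some $\psi_n$. On $\{2^n\le r\le2^{n+1}\}$ we have $d\psi_n=-d\psi_{n+1}$, while by \eqref{An}
\[
 |\lambda(r_n)dr_n-\lambda(r_{n+1})dr_{n+1}|\le C\lambda_nE_n .
\]
Since $|\Theta|\le C\rho$ and $\hat m_n\le E_n$, these terms add up to at most $C\sum\lambda_nE_n^2+C_*$ in absolute value.

We compute the $n$-th remaining term in the $n$-th normalised coordinates. Up to a constant factor $1+O(\ep)$ it equals
\[
 \int\psi_n\frac\lambda r\Big(\vartheta\tr\Theta+(1-\vartheta)\big(\tr\Theta-r^{-2}\Theta^{ij}x_ix_j\big)\Big),
\]
where $\lambda$ and $\vartheta$ are evaluated at $2^nr$. By \eqref{Theta} and \eqref{locA}, the first $\tr\Theta$ may be replaced by $2|\zeta|^2$, with an error of at most $C\lambda_n\vartheta_n(\ep\hat m_n+E_n^2)$. By \eqref{locC}, the inner bracket may be replaced by $4|\zeta_r|^2$, where $\zeta_r=\zeta(X)/r$, with an error of at most $C\lambda_n(\ep\hat s_n+E_n^2)$. Since $|\zeta_r|\le|\zeta|$ and $0\le\vartheta\le7/4$,
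\[
 2\vartheta|\zeta|^2+4(1-\vartheta)|\zeta_r|^2\ge\tfrac18\big(\vartheta|\zeta|^2+|\zeta_r|^2\big).
\]

Sum over $n$. Then add \eqref{locA} and \eqref{locB}, with weights $\lambda_n\vartheta_n$ and $\lambda_n$ respectively. The result is
\[
 \sum_n\lambda_n(\vartheta_nm_n+s_n)\le C\sum_{n\ge5}\lambda_n\big(\ep\vartheta_n\hat m_n+\ep\hat s_n+E_n^2\big)+C_* .
\]
All sums are finite by \eqref{En}, because $\lambda$ is bounded. So the terms carrying $\ep$ can be absorbed on the left.

Next, $\lambda_n\le2^{\beta|n-k|}\lambda_k$ and $\beta/2<b$. Hence \eqref{En} and Young's inequality give
\[
 \sum_n\lambda_nE_n^2\le C\sum_k\lambda_km_k^2+C_*\le C\ep\sup_k\lambda_km_k+C_* .
\]
Keeping only the term $n=l$ on the left, we conclude that
\[
 2^{\beta l}m_l\le C\ep\sup_k2^{\beta\min(k,l)}m_k+C_*\qquad\text{for all }l\ge1 .
\]
Let $Q_n=\sup_k2^{\beta\min(k,n)}m_k$, which is finite. Multiply the last inequality by $2^{\beta(\min(l,n)-l)}$, and note that $\min(k,l)+\min(l,n)-l\le\min(k,n)$. Taking the supremum over $l$ gives $Q_n\le C\ep Q_n+C_*$. Thus $Q_n$ is bounded uniformly in $n$, which is the first claim. The other two follow from it and from \eqref{En}.
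\end{proof}

\begin{proposition}\label{pointwise}
For large $r$ we have $|\pa h|+|\pa^2h|\le C_*r^{-5/4}$. Moreover $\zeta\in H^1$ near infinity.
\end{proposition}

\begin{proof}
Let $R=|p|$ be large, with $2^n\le R<2^{n+1}$. Put $w=|x-p|^{-1/2}$, and let $\chi$ be a standard cut-off supported in $B(p,R/2)$ and equal to one on $B(p,R/4)$.

Test $\pa_j\Theta^{ij}=0$ against $\chi w\,(x-p)$. The leading part of \eqref{Theta}, contracted with $\pa_i\big(w(x-p)_j\big)$, is at least $w|\zeta|^2$. Hence
\[
 \int\chi w|\zeta|^2\le C\int\chi w|\pa h|^2+CR^{1/2}\hat m_n .
\]
We have $\Delta w=-\frac14|x-p|^{-5/2}$, so $Lw\le0$ for small $\ep$. Testing the second inequality of \eqref{basic} against $\chi w$, with $\bar h$ the mean of $h$ over $\hat S_n$, gives
\[
 \int\chi w|\pa h|^2\le C\ep\int\chi w\rho+CR^{1/2}E_n^2 .
\]
Together with Proposition~\ref{decay}, these two inequalities show that $\int\chi w\rho\le C_*R^{-5/4}$. Write $B_\ell=B(p,\ell)$. Using \eqref{grad} and $\int\rho<\infty$, we get
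\begin{equation}\label{unit}
 \|\zeta\|_{L^2(B_4)}^2+\|\pa h\|_{L^{6/5}(B_4)}\le C_*R^{-5/4}.
\end{equation}

It remains to apply interior elliptic estimates (see~\cite{GT}), taking care that the coefficients are so far only known to be uniformly close to constants. By \eqref{eMax}, for a cut-off $\chi$ at unit scale, $\operatorname{curl}(\chi\zeta)$ is $O(|\zeta|)$. Also $\dv(\chi\zeta)$ is the sum of a term $O(|\zeta|)$ and the divergence of a term $O(\ep|\chi\zeta|)$. The Calder\'on--Zygmund and Sobolev inequalities, used twice to pass from $L^2$ to $L^6$ to $L^8$, give
\[
 \|\zeta\|_{L^8(B_3)}\le C_*\|\zeta\|_{L^2(B_4)} .
\]

Let $v$ be $h$ minus its mean over $B_4$. For $2\le\ell<\ell'\le3$ the Gagliardo--Nirenberg inequality gives
\[
 \|\pa v\|_{L^8(B_{\ell'})}^2\le C\|v\|_{L^\infty(B_{\ell'})}\|v\|_{W^{2,4}(B_{\ell'})}\le C\ep\|v\|_{W^{2,4}(B_{\ell'})} .
\]
Since $|\fg^{ij}\pa_i\pa_jv|\le C(|\zeta|^2+|\pa v|^2)$, the Calder\'on--Zygmund inequality and interpolation yield
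\[
 \|v\|_{W^{2,4}(B_\ell)}\le\tfrac12\|v\|_{W^{2,4}(B_{\ell'})}+C\|\zeta\|^2_{L^8(B_3)}+C(\ell'-\ell)^{-C}\|v\|_{L^2(B_4)} .
\]
The usual iteration over radii and \eqref{unit} give $\|v\|_{W^{2,4}(B_2)}\le C_*R^{-5/4}$. The same bound follows for $\|\pa h\|_{C^{0,1/4}(B_2)}$.

The coefficients of \eqref{eMax} are now uniformly Lipschitz, so
\[
 \|\zeta\|_{W^{1,4}(B_{3/2})}\le C_*\|\zeta\|_{L^2(B_4)} .
\]
Summing the squares over a lattice of points $p$ shows that $\zeta\in H^1$ near infinity. Finally, the right-hand side of the first equation in \eqref{Boch} is $O(R^{-5/4})$ in $C^{0,1/4}(B_{3/2})$. Schauder's estimate then bounds $\pa^2h(p)$.
\end{proof}

\begin{remark}
So far we have not used $a\ne0$. Thus Propositions~\ref{decay} and~\ref{pointwise} also apply to inheriting solutions: every end satisfying \eqref{close} has finite electromagnetic energy, and in suitable coordinates its metric converges to a flat one at a polynomial rate.
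\end{remark}

\subsection{Unique continuation}

The last step is a linear argument of Rellich type. We use a weight $e^{2\tau\sqrt r}$ flattened at infinity, an idea taken from Koch and Tataru~\cite{KT}. We give the proof because we need it for a system.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $a\ne0$ be constant, and rescale so that $|a|=1$. Write $\cF_{\mu\nu}=e^{\ii at}u_{\mu\nu}(x)$, and put
\[
 D_0=\ii a,\qquad D_j=\pa_j,\qquad P=\bg^{\mu\nu}D_\mu D_\nu .
\]
The wave equation for $\cF$ and Proposition~\ref{pointwise} provide $R_0\ge1/\ep$ such that $u\in H^1(\{r>R_0\})$ and
\begin{equation}\label{ineq}
 |h|+r|\pa h|\le C\ep,\qquad|Pu|\le\ep r^{-1}(|u|+|\pa u|)\qquad\text{for }r\ge R_0 .
\end{equation}

For $\tau\ge1$ and $0<\delta\le1/(2\tau^2)$ let
\[
 w(r)=\frac{\tau}{\sqrt r\,(1+\delta r)},\qquad\varphi(r)=\int_{2R_0}^rw .
\]
Then $r|w'|+r^2|w''|\le Cw$, and
\begin{equation}\label{wconv}
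 -rww'\le\tfrac12w^2+\tau^2\delta\le\tfrac12(1+w^2).
\end{equation}
Let $\chi$ vanish for $r\le R_0$ and equal one for $r\ge2R_0$, and put $v=e^\varphi\chi u$. The functions $\varphi$ and $rw$ are bounded for $r\ge R_0$. So $v\in H^1$, and in the integrations by parts below the boundary terms tend to zero along a sequence of large spheres. We have
\[
 e^\varphi P(\chi u)=Pv-\frac{2w}r\,Tv+Qv,\qquad T=x_i\bg^{i\mu}D_\mu,\qquad Q=\bg^{ij}(\pa_i\varphi\,\pa_j\varphi-\pa_i\pa_j\varphi).
\]

Pair this identity with $Wv:=-(Tv+\frac34v)$, summing over components. The coefficients of $T$ satisfy $\pa_j(x_i\bg^{i\mu})=\delta_j^\mu+O(\ep)$, and $w/r\le\ep(1+w^2)$. With
\[
 \mathcal E=\int\big(|\pa v|^2+(1+w^2)|v|^2\big),
\]
integration by parts gives
\begin{align*}
 \re\int Pv\cdot\overline{Wv}&=\int\big(\tfrac14|\pa v|^2+\tfrac34|v|^2\big)+O(\ep\mathcal E),\\
 -\re\int\frac{2w}r\,Tv\cdot\overline{Wv}&=\int\frac{2w}r|Tv|^2+O(\ep\mathcal E),\\
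 \re\int Qv\cdot\overline{Wv}&=\int\big(\tfrac34w^2+rww'\big)|v|^2+O(\ep\mathcal E).
\end{align*}
By \eqref{wconv} the sum is at least $(\frac14-C\ep)\mathcal E$.

On the other hand, $|Wv|\le Cr(|\pa v|+|v|)$, and $\varphi\le0$ on the support of $\pa\chi$. So by \eqref{ineq} the same sum is at most $C\ep\mathcal E+C_*\mathcal E^{1/2}$. Hence $\mathcal E\le C_*$, uniformly in $\tau$ and $\delta$. Letting $\delta\to0$ we obtain
\[
 \int_{r>2R_0}e^{4\tau(\sqrt r-\sqrt{2R_0})}|u|^2\le C_*\qquad\text{for all }\tau\ge1 ,
\]
and so $u=0$ for $r>2R_0$.

If $\cL_KF$ did not vanish identically on $\cU$, we could apply this to the field $\cF'$ of Proposition~\ref{const}. That field does not vanish on any open set, so we would reach a contradiction.
\end{proof}

\end{document}
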